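\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lax}{\mathcal{L}}
\newcommand{\Lev}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Prl}{\mathcal{P}r^L}
\newcommand{\SpS}{Sp^{\Sigma}(\V,X)}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
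\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\PSh}{PSh}

\begin{document}

\title{Symmetric Spectra:\\ From Generators and Relations to Formal Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a cofibrant object of a combinatorial symmetric monoidal model category $\V$ with cofibrant unit. A theorem of Robalo says that Hovey's model category $\SpS$ of symmetric spectra presents the universal way of making $X$ invertible, provided that the cyclic permutation of $X^{\otimes 3}$ is homotopic to the identity.

We give a short proof, which does not need this proviso. The definition of symmetric spectra can be read as a presentation: it adjoins an object $T$, adjoins a morphism $X\otimes T\to\one$, and inverts that morphism. The theorem then reduces to the uniqueness of inverses.
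\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

\subsubsection{Inverting an Object}
Stable homotopy theory arises from pointed spaces by making the circle invertible for the smash product, and motivic stable homotopy theory arises in the same way from the projective line. Hovey \cite{hovey}, extending \cite{hss}, carried out this process for a cofibrant object $X$ of a symmetric monoidal model category $\V$, by constructing the model category $\SpS$. The main theorem of Robalo \cite[Section 4.3]{robalo} is that the outcome has the expected universal property among presentable symmetric monoidal $(\infty,1)$-categories. It is the basic tool for constructing monoidal functors out of the motivic stable homotopy category.

\subsubsection{The Known Proofs}
Robalo's argument passes through sequential spectra. He constructs the formal inversion abstractly and determines its modules. Assuming that the cyclic permutation of $X^{\otimes 3}$ is homotopic to the identity, he identifies the formal inversion with the telescope of $X\otimes-$. He then identifies the telescope with the homotopy theory of sequential spectra, and concludes by Hovey's comparison of sequential and symmetric spectra, which uses the assumption a second time. He also predicts that the assumption is superfluous.

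The shortest treatment we know is due to Annala and Iwasa \cite[Section 1.3]{ai}, who confirm this prediction for an $(\infty,1)$-categorical version of symmetric spectra. They form spectra in every module category over the base, prove a base change formula, show that $X$ acts invertibly on spectra, and show that nothing changes in a module on which $X$ already acts invertibly. This exhibits the construction as an idempotent monad on module categories. To obtain Robalo's theorem by this route, one must still compare their construction, with its monoidal structure, to Hovey's model category.

\subsubsection{This Work}
We prove the following statement directly.

\begin{theorem}[see Theorem \ref{main} for the full statement]
Let $\V$ be a combinatorial symmetric monoidal model category with cofibrant unit, let $\C$ be its underlying $(\infty,1)$-category, and let $X$ be any cofibrant object. Then Hovey's stable model category $\SpS$ presents the formal inversion $\C[X^{-1}]$.
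\end{theorem}

Symmetric spectra are defined in three steps, and each step has a standard universal property.
\begin{center}
\begin{tabular}{l|l}
Step & Effect on monoidal functors out of the category\\ \hline
pass to symmetric sequences & choose an object $T$\\
pass to modules over $(\one,X,X^{\otimes2},\dots)$ & choose a morphism $\epsilon:X\otimes T\to\one$\\
pass to $\Omega$-spectra & require $\epsilon$ to be an equivalence
\end{tabular}
\end{center}
Together these data amount to an inverse of $X$, and the space of inverses is empty or contractible. This observation replaces both the telescope argument and the study of module categories.

It also makes the comparison with the model category easy. After the second step we have a category that is freely generated by $T$ and $\epsilon$. To map it to the homotopy theory of strict spectra, it is enough to name one object and one morphism, so there are no coherences to construct. The resulting functor is an equivalence because the levels of a free spectrum are given by the same formula on both sides. This formula is the only computation in the paper.

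\subsection{Credits}
The theorem is Robalo's, and the removal of the symmetry assumption in the $(\infty,1)$-categorical setting is due to Annala and Iwasa. The category $\Lax$ below is their category of lax spectra, and the case $n=0$ of the computation in Lemma \ref{laxfree} is essentially in \cite[Section 1.3]{ai}. Their Proposition 1.3.14 also treats inversion in arbitrary module categories, which we neither need nor reprove.

The closest precedent for our strategy is due to Brandenburg \cite[Corollaries 5.4.15 and 5.8.19]{brandenburg}, for ordinary tensor categories. He shows that graded $\Sym(X)$-modules classify morphisms from $X$ to a line object, and then inverts the universal morphism. This also forces the symmetry of $X\otimes X$ to be trivial, which is avoided here by adjoining a free object instead of a line object. The morphisms $e_\sigma$ of Section \ref{sec-free} follow the combinatorics of Quillen's category $\Sigma^{-1}\Sigma$, whose relation to symmetric spectra was developed by Sagave and Schlichtkrull \cite{ss}. The proof of Proposition \ref{recognition} is the usual comparison on generators, in the manner of \cite[4.7.3.16]{ha}.

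\subsection{Outline of the paper}
Sections \ref{prelim1} and \ref{prelim2} state the general facts that we take from \cite{htt,ha}. None of them concerns spectra or invertible objects. The proof occupies Section \ref{core}. In \ref{sec-pair} we adjoin $T$ and $\epsilon$ universally, in \ref{sec-free} we explain how to recognize the result, and in \ref{sec-hovey} we recognize it in Hovey's construction and invert $\epsilon$. No result of \cite{robalo}, \cite{ai} or \cite{brandenburg} is used.

\section{Preliminaries I: Higher Category Theory}
\label{prelim1}

\subsection{Notations}
\label{notations}
Throughout, \emph{monoidal} means symmetric monoidal, and monoidal functors are strong. We write $\CAlg(\Prl)$ for the $(\infty,1)$-category of presentable monoidal $(\infty,1)$-categories, with tensor product preserving colimits in each variable, and colimit preserving monoidal functors. A \emph{$\C$-algebra} is an object $\D$ of $\CAlg(\Prl)_{\C/}$, and $\Map_{\C/}$ denotes the mapping spaces of $\C$-algebras. An object of $\C$ and its image in $\D$ are denoted by the same letter. We write $\D^{\simeq}$ for the maximal $\infty$-groupoid of $\D$, and $Y^m$ for $Y^{\otimes m}$, on which $\Sigma_m$ acts from the left. Numbers in \cite{ha} refer to the 2017 version.

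If a small set of objects of a presentable $(\infty,1)$-category jointly detects equivalences, then it generates under colimits. Indeed, its closure under colimits is coreflective by the adjoint functor theorem, and the counit of the coreflection induces an equivalence on maps from each object of the set.

\subsection{From Model Categories to $(\infty,1)$-categories}
\label{models}
For a combinatorial model category $\M$, let $\M_\infty=N(\M^c)[W^{-1}]$ be the localization of its cofibrant objects at the weak equivalences. We use the following dictionary \cite[Sections 1.3.4 and 4.1.7]{ha}.
\begin{itemize}
\item $\M_\infty$ is presentable, and $N(\M^c)\to\M_\infty$ preserves coproducts. A left Quillen functor induces a colimit preserving functor, whose right adjoint is the derived right adjoint.
\item If $\M'$ is a left Bousfield localization of $\M$, the right adjoint of $\M_\infty\to\M'_\infty$ is fully faithful. Its essential image consists of the objects represented by fibrant objects of $\M'$.
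\item If $\M$ is a monoidal model category with cofibrant unit, then $\M_\infty$ belongs to $\CAlg(\Prl)$ and $N(\M^c)\to\M_\infty$ is monoidal, naturally in monoidal left Quillen functors.
\end{itemize}

\section{Preliminaries II: Higher Algebra}
\label{prelim2}

\subsection{Adjoining an Object}
\label{object}
The groupoid $\Sigma\simeq\coprod_m B\Sigma_m$ of finite sets is the free monoidal $(\infty,1)$-category on one object $t$. Hence $\PSh(\Sigma)$, with the convolution product, is free on $t$ in $\CAlg(\Prl)$ \cite[3.1.3.14, 4.8.1.12]{ha}. Its coproduct with $\C\in\CAlg(\Prl)$ is the $\C$-algebra of \emph{symmetric sequences}
\[
\C^\Sigma=\C\otimes\PSh(\Sigma)\simeq\Fun(\Sigma^{op},\C).
\]
Thus, for every $\C$-algebra $\D$, evaluation at $t$ is an equivalence
\begin{equation}
\label{U1}
\Map_{\C/}(\C^\Sigma,\D)\simeq\D^{\simeq}.
\end{equation}
The level functors $A\mapsto A(m)$ preserve colimits, are jointly conservative, and are right adjoint to the functors $c\mapsto c\otimes t^m$. The sequence $c\otimes t^m$ is initial in all levels other than $m$, and
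\begin{equation}
\label{levels}
(c\otimes t^m)(m)\simeq\coprod_{\sigma\in\Sigma_m}c,
\end{equation}
where the inclusion of the summand $\sigma$ is adjoint to the automorphism $\mathrm{id}\otimes\sigma$ of $c\otimes t^m$.

\subsection{Adjoining a Morphism}
\label{morphism}
Let $\A\in\CAlg(\Prl)$ and $R\in\CAlg(\A)$. The free module functor $-\otimes R$ makes $\Mod_R(\A)$ an $\A$-algebra, and the forgetful functor is conservative and preserves colimits. The construction $R\mapsto\Mod_R(\A)$ is left adjoint to the functor sending an $\A$-algebra $g:\A\to\D$ to $g_*\one$, where $g_*$ is the right adjoint of $g$ \cite[4.8.5.11, 4.8.5.16, 4.8.5.21]{ha}:
\[
\Map_{\A/}(\Mod_R(\A),\D)\simeq\Map_{\CAlg(\A)}(R,g_*\one).
\]
Here a functor $\Phi$ corresponds to the adjoint of the map $\Phi(R\otimes R\to R):g(R)\to\one$.

The free commutative algebra on $M\in\A$ is $\Sym(M)\simeq\coprod_k(M^k)_{h\Sigma_k}$, and the $k$-fold product $M^k\to\Sym(M)$ is the projection to the $k$-th summand \cite[3.1.3.14]{ha}. For $R=\Sym(M)$ the adjunction becomes
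\begin{equation}
\label{U2}
\Map_{\A/}(\Mod_{R}(\A),\D)\simeq\Map_\D(g(M),\one),\qquad \Phi\mapsto\Phi(M\otimes R\to R).
\end{equation}

\subsection{Inverting Morphisms}
\label{invert}
Let $\lambda:\A\to\B$ be a morphism of $\CAlg(\Prl)$ and let $Z$ be a small set of morphisms of $\A$. Suppose that the right adjoint of $\lambda$ is fully faithful, with essential image the $Z$-local objects. Then, for every $\D\in\CAlg(\Prl)$, composition with $\lambda$ identifies $\Map_{\CAlg(\Prl)}(\B,\D)$ with the union of those components of $\Map_{\CAlg(\Prl)}(\A,\D)$ which consist of functors inverting $Z$. This is the universal property of an accessible localization \cite[5.2.7.12, 5.5.4.20]{htt}, combined with that of a monoidal localization \cite[4.1.7.4]{ha}.

\section{Inversion of an Object by Generators and Relations}
\label{core}

Fix $\C\in\CAlg(\Prl)$ and an object $X\in\C$. We say that $X$ is \emph{invertible} in a $\C$-algebra $\D$ if $X\otimes T\simeq\one$ for some $T\in\D$. A \emph{formal inversion} $\C[X^{-1}]$ is an initial object among the $\C$-algebras in which $X$ is invertible. This is the property which characterizes the formal inversion of \cite{robalo}, and through which the comparison map of that paper is defined.

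\subsection{The Universal Pairing}
\label{sec-pair}

\begin{defn}
A \emph{pairing} in a $\C$-algebra $\D$ is an object $T\in\D$ together with a morphism $\epsilon:X\otimes T\to\one$. Pairings form a space
\[
\Pair(\D)=\D^{\simeq}\times_{\D^{\simeq}}(\D_{/\one})^{\simeq},
\]
the fiber product being taken along $X\otimes-$. We denote by $\Inv(\D)\subseteq\Pair(\D)$ the union of the components on which $\epsilon$ is an equivalence.
\end{defn}

The space $\Pair(\D)$ is functorial in $\D$. The fiber over $T$ of its first projection to $\D^\simeq$ is $\Map_\D(X\otimes T,\one)$.

\begin{lemma}
\label{unique}
The space $\Inv(\D)$ is contractible if $X$ is invertible in $\D$, and empty otherwise.
\end{lemma}
\begin{proof}
It is the homotopy fiber over $\one$ of the map $X\otimes-:\D^\simeq\to\D^\simeq$. If $X$ is invertible, this map is an equivalence. If not, the fiber has no points.
\end{proof}

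\begin{construction}
\label{lax}
Let $S=\Sym(X\otimes t)\in\CAlg(\C^\Sigma)$ and $\Lax=\Mod_S(\C^\Sigma)$. The free module $T=t\otimes S$ and the multiplication $\epsilon:X\otimes t\otimes S\to S$ form a pairing in the $\C$-algebra $\Lax$.
\end{construction}

\begin{prop}
\label{universal}
For every $\C$-algebra $\D$, evaluation at $(T,\epsilon)$ is an equivalence $\Map_{\C/}(\Lax,\D)\to\Pair(\D)$.
\end{prop}
\begin{proof}
In the commutative square
\[
\xymatrix{
\Map_{\C/}(\Lax,\D)\ar[r]\ar[d]&\Pair(\D)\ar[d]\\
\Map_{\C/}(\C^\Sigma,\D)\ar[r]&\D^\simeq
}
\]
the lower map is the equivalence (\ref{U1}). The map between the vertical fibers over $g:\C^\Sigma\to\D$ is the equivalence (\ref{U2}) for $M=X\otimes t$.
\end{proof}

\subsection{Recognition of the Universal Pairing}
\label{sec-free}

Let $(T,\epsilon)$ be a pairing in a $\C$-algebra $\D$. For $m\geq0$, let $U_m:\D\to\C$ be the right adjoint of $c\mapsto c\otimes T^m$. If $m=n+k$ with $n,k\geq 0$, each $\sigma\in\Sigma_m$ gives a morphism
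\[
e_\sigma:\ c\otimes X^k\otimes T^m\xrightarrow{\mathrm{id}\otimes\sigma}c\otimes X^k\otimes T^m\simeq c\otimes T^n\otimes(X\otimes T)^k\xrightarrow{\mathrm{id}\otimes\epsilon^{\otimes k}}c\otimes T^n,
\]
where the middle equivalence matches the copies of $X$, in order, with the last $k$ copies of $T$. Let $\Sigma_k\subseteq\Sigma_m$ permute the last $k$ letters, and fix once and for all a set $\Gamma_{m,n}$ of representatives for the cosets $\Sigma_k\sigma$. For $m<n$ put $\Gamma_{m,n}=\emptyset$. The adjoints of the $e_\sigma$ define a morphism
\begin{equation}
\label{theta}
\theta_{m,n}(c):\coprod_{\sigma\in\Gamma_{m,n}}c\otimes X^{m-n}\longrightarrow U_m(c\otimes T^n).
\end{equation}
Only its homotopy class will matter.

\begin{defn}
The pairing $(T,\epsilon)$ is \emph{free} if
\begin{enumerate}
\item[(a)] the functors $U_m$ preserve colimits and are jointly conservative;
\item[(b)] $\theta_{m,n}(c)$ is an equivalence for all $m,n\geq0$ and all $c\in\C$.
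\end{enumerate}
\end{defn}

\begin{lemma}
\label{laxfree}
The pairing of Construction \ref{lax} is free.
\end{lemma}
\begin{proof}
Here $U_m$ takes a module to the $m$-th level of its underlying sequence, so (a) holds by \ref{object} and \ref{morphism}. The sequence underlying $c\otimes T^n$ is
\[
c\otimes t^n\otimes S\simeq\coprod_{k\geq0}(B_k)_{h\Sigma_k},\qquad B_k=c\otimes t^n\otimes(X\otimes t)^k\simeq c\otimes X^k\otimes t^{n+k}.
\]
As $B_k$ is concentrated in level $n+k$, both sides of (\ref{theta}) are initial for $m<n$. For $m=n+k$, formula (\ref{levels}) gives
\[
U_m(c\otimes T^n)\simeq B_k(m)_{h\Sigma_k},\qquad B_k(m)\simeq\coprod_{\sigma\in\Sigma_m}c\otimes X^k.
\]
The map $\epsilon^{\otimes k}$ is the $S$-linear extension of the product $(X\otimes t)^k\to S$. Therefore the adjoint of $e_\sigma$ is the inclusion of the summand $\sigma$, followed by the projection to the orbits.

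An element $\rho\in\Sigma_k$ acts on $B_k$ by permuting the copies of $X$ and the last $k$ copies of $t$. It thus carries the summand $\sigma$ to the summand $\rho\sigma$ by an equivalence. Let $Q$ be the coproduct of the summands indexed by $\Gamma_{m,n}$. Since multiplication $\Sigma_k\times\Gamma_{m,n}\to\Sigma_m$ is bijective, the equivariant map $\coprod_{\rho\in\Sigma_k}Q\to B_k(m)$ from the induced $\Sigma_k$-object, adjoint to the inclusion of $Q$, is an equivalence. Passing to orbits shows that $Q\to B_k(m)_{h\Sigma_k}$ is an equivalence, and this map is $\theta_{m,n}(c)$.
\end{proof}

\begin{prop}
\label{recognition}
Let $(T',\epsilon')$ be a free pairing in a $\C$-algebra $\Lev$. Then, for every $\C$-algebra $\D$, evaluation at $(T',\epsilon')$ is an equivalence $\Map_{\C/}(\Lev,\D)\to\Pair(\D)$.
\end{prop}
\begin{proof}
By Proposition \ref{universal} there is a map of $\C$-algebras $\Phi:\Lax\to\Lev$ sending $(T,\epsilon)$ to $(T',\epsilon')$, and it suffices to show that $\Phi$ is an equivalence. We use primes for the constructions attached to $(T',\epsilon')$. Let $\Psi$ be the right adjoint of $\Phi$, with unit $\eta$. From $\Phi(c\otimes T^m)\simeq c\otimes (T')^m$ we get $U_m\Psi\simeq U'_m$, hence a transformation
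\[
U_m\eta:U_m\longrightarrow U'_m\Phi.
\]
As a monoidal functor under $\C$, $\Phi$ sends $e_\sigma$ to $e'_\sigma$. By adjunction,
\[
U_m\eta_{c\otimes T^n}\circ\theta_{m,n}(c)\simeq\theta'_{m,n}(c).
\]
Both pairings are free, the first by Lemma \ref{laxfree}. By (b), $U_m\eta$ is therefore an equivalence on the objects $c\otimes T^n$. By (a) and \ref{notations}, these objects generate $\Lax$ under colimits (let $c$ run through a small set of generators of $\C$). Since $U_m$ and $U'_m\Phi$ preserve colimits, $U_m\eta$ is an equivalence for every $m$, and so is $\eta$.

Finally, $\Psi$ is conservative, because the functors $U_m\Psi\simeq U'_m$ are jointly conservative. By the triangle identity $\Psi$ inverts the counit, so the counit is an equivalence too.
\end{proof}

\subsection{Connection with Hovey's Model Category}
\label{sec-hovey}

Let $\V$ be a combinatorial monoidal model category with cofibrant unit, let $X\in\V$ be cofibrant, and take $\C=\V_\infty$. We recall the definitions of \cite[Sections 6 and 7]{hovey}.

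The category $\SpS$ is Construction \ref{lax} performed in the ordinary category $\V$. Its objects are the modules over the commutative monoid $\Sym(X\otimes t)=(\one,X,X^2,\dots)$ in symmetric sequences, and it comes with a strict pairing $(T,\epsilon)$. The free spectrum functor $F_n(c)=c\otimes T^n$ is left adjoint to $\Ev_n:Y\mapsto Y(n)$. The strict version of (\ref{theta}) is the familiar isomorphism
\begin{equation}
\label{strict}
\coprod_{\sigma\in\Gamma_{m,n}}c\otimes X^{m-n}\xrightarrow{\ \cong\ }\Ev_mF_n(c),
\end{equation}
natural in $c$. (It is also Lemma \ref{laxfree} applied to the nerve of $\V$, where colimits, algebras and modules are the ordinary ones.) Under the adjunctions, the transformation
\begin{equation}
\label{zeta}
c\otimes T^n\otimes\epsilon:F_{n+1}(c\otimes X)\longrightarrow F_n(c)
\end{equation}
corresponds to the map $Y(n)\to Y(n+1)^X$ adjoint to the structure map $Y(n)\otimes X\to Y(n+1)$, where $(-)^X$ is the internal hom. A levelwise fibrant $Y$ is an \emph{$\Omega$-spectrum} if the maps $Y(n)\to Y(n+1)^X$ are weak equivalences.

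In the \emph{projective} model structure on $\SpS$, weak equivalences and fibrations are levelwise. The generating (trivial) cofibrations are the maps $F_n(i)$, with $i$ a generating (trivial) cofibration of $\V$. The \emph{stable} model structure is the left Bousfield localization of the projective one whose fibrant objects are the $\Omega$-spectra. Both are combinatorial monoidal model structures with cofibrant unit, and $F_0$ is a monoidal left Quillen functor.\footnote{Hovey constructs the stable structure under technical assumptions on $\V$, such as left properness. As in \cite{robalo}, the statement of the theorem presupposes this monoidal model structure. We use nothing about it beyond the description just given.} We obtain morphisms
\[
\C\longrightarrow\Lev\longrightarrow\E
\]
in $\CAlg(\Prl)$, where $\Lev$ and $\E$ underlie the projective and the stable structure respectively. Since $T=F_1(\one)$ is cofibrant, $(T,\epsilon)$ defines a pairing in $\Lev$.

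\begin{lemma}
\label{projfree}
The pairing $(T,\epsilon)$ in $\Lev$ is free.
\end{lemma}
\begin{proof}
The functor $\Ev_m$ preserves colimits, so it is a left adjoint. By (\ref{strict}) it sends $F_n(i)$ to a coproduct of copies of $i\otimes X^{m-n}$. As $X$ is cofibrant, $\Ev_m$ is left Quillen for the projective structure, and so is $F_m$. The adjunction $(F_m,\Ev_m)$ therefore restricts to cofibrant objects and descends, with its unit and counit, to $\C$ and $\Lev$. Thus $U_m$ is induced by the left Quillen functor $\Ev_m$, and it preserves colimits. The $U_m$ are jointly conservative because weak equivalences are levelwise. This proves (a).

For cofibrant $c$, all objects in the definition of $e_\sigma$ and in (\ref{strict}) are cofibrant. The localization functors are monoidal and preserve coproducts, so $\theta_{m,n}(c)$ is the image of the isomorphism (\ref{strict}). This proves (b).
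\end{proof}

\begin{theorem}
\label{main}
Let $\V$ be a combinatorial symmetric monoidal model category with cofibrant unit and let $X$ be a cofibrant object. Let $\C$ and $\E$ be the presentable symmetric monoidal $(\infty,1)$-categories underlying $\V$ and the stable model structure on $\SpS$. For every $\C$-algebra $\D$, the space $\Map_{\C/}(\E,\D)$ is contractible if $X$ is invertible in $\D$, and empty otherwise. Consequently $\E$ is a formal inversion of $X$, and the canonical map
\[
\C[X^{-1}]\longrightarrow\E
\]
is an equivalence of presentable symmetric monoidal $(\infty,1)$-categories.
\end{theorem}
\begin{proof}
Choose a small set of cofibrant objects which contains $\one$ and generates $\C$ under colimits. Let $Z$ be the set of morphisms $c\otimes T^n\otimes\epsilon$ of $\Lev$, for $c$ in this set and $n\geq0$. The source and the target of (\ref{zeta}) are left Quillen functors of $c$. Hence, for levelwise fibrant $Y$, applying $\Map_\Lev(-,Y)$ to $c\otimes T^n\otimes\epsilon$ gives the map
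\[
\Map_\C(c,Y(n))\longrightarrow\Map_\C(c,Y(n+1)^X)
\]
induced by $Y(n)\to Y(n+1)^X$. So $Y$ is $Z$-local if and only if it is an $\Omega$-spectrum.

By \ref{models} and \ref{invert}, $\Map_{\C/}(\E,\D)$ is thus the union of the components of $\Map_{\C/}(\Lev,\D)$ which consist of functors inverting $Z$. A monoidal functor inverts $Z$ if and only if it inverts $\epsilon$. The equivalence $\Map_{\C/}(\Lev,\D)\simeq\Pair(\D)$ given by Lemma \ref{projfree} and Proposition \ref{recognition} therefore restricts to
\[
\Map_{\C/}(\E,\D)\simeq\Inv(\D),
\]
and the first assertion follows from Lemma \ref{unique}.

For $\D=\E$ this space contains the identity, so $X$ is invertible in $\E$. Hence $\E$ is initial among the $\C$-algebras in which $X$ is invertible. The canonical map is a morphism between two initial objects, so it is an equivalence.
\end{proof}

\begin{remark}
The main theorem of \cite[Section 4.3]{robalo} is the special case in which $\V$ is simplicial and the cyclic permutation of $X^{\otimes 3}$ is homotopic to the identity. The latter condition serves to compare symmetric spectra with sequential spectra, which play no part in the proof above.
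\end{remark}

\begin{example}
For pointed simplicial sets and $X=S^1$, the symmetric spectra of \cite{hss} present the formal inversion of the circle in pointed spaces. For pointed motivic spaces and $X$ a cofibrant model of $(\mathbb{P}^1,\infty)$, motivic symmetric spectra present the formal inversion of $(\mathbb{P}^1,\infty)$. This is the stabilization step in Robalo's universal characterization of motivic stable homotopy theory, and it requires no geometric information about the projective line.
\end{example}

\end{document}
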